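# A short proof of strong outerness for group actions on Smale spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deeley and Strung proved that an effective action of a discrete group on a mixing Smale space induces a strongly outer action on the homoclinic C\*-algebra. We give a short proof from the definitions, using compactness and dominated convergence. The proof also covers irreducible Smale spaces.

## 1. Introduction

Let $(X,\varphi)$ be a Smale space and $A$ its homoclinic algebra. Each homeomorphism $g$ of $X$ that commutes with $\varphi$ induces an automorphism $\beta_g$ of $A$.

An automorphism $\beta$ is *weakly inner* for a trace $\tau$ if $\pi_\tau\circ\beta=\operatorname{Ad}u\circ\pi_\tau$ for some unitary $u\in\pi_\tau(A)''$, where $\pi_\tau$ is the GNS representation. An action of a discrete group is *strongly outer* if no $\beta_g$ with $g\ne e$ is weakly inner for a $\beta_g$-invariant tracial state.

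**Theorem 1.** *Let $(X,\varphi)$ be a mixing, or more generally irreducible, Smale space, and let $g\neq\mathrm{id}$ be a homeomorphism commuting with $\varphi$. Then $\beta_g$ is not weakly inner for any tracial state on $A$. In particular, every effective action of a discrete group on $(X,\varphi)$ induces a strongly outer action on $A$.*

**Previous work.** The mixing case is the main theorem of Deeley and Strung [3], and theirs is the only earlier proof I know. It has four stages.

1. Bowen's symbolic coding shows that the fixed set of $g$ is null for the Bowen measure.
2. The doubling property of that measure and the Vitali covering theorem give orthogonal functions of almost full total trace, each orthogonal to its $g$-translate. (For the metric regularity of the Bowen measure, see Gerontogiannis [4].)
3. Putnam's asymptotic abelianness theorem [6] and Hou's uniqueness theorem for the trace show that every tracial state on $A\rtimes_{\beta_g}\mathbb Z$ vanishes on $Au_g$, where $u_g$ is the canonical unitary.
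4. An argument of Kishimoto then rules out weak innerness.

**What is new.** Our proof uses none of these ingredients. It also does not use simplicity or nuclearity of $A$, or invariance of the trace under $\varphi$.

For $f\in C(X)$, the sequence $f\circ\varphi^n$ is central in the trace norm, by the definition of homoclinic points. If $\beta_g$ were weakly inner, then $(\beta_g(f)-f)\circ\varphi^n$ would tend to zero in that norm. This is impossible, because the differences $\beta_g(f)-f$ generate $A$ as an ideal. Thus we never need to estimate the measure of the fixed set of $g$.

That inner automorphisms act trivially on central sequences is classical; see Connes [1]. Sun [10], for example, uses this to prove strong outerness of product type actions. The use of powers of $\varphi$ to obtain centrality comes from [6] and [3].

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is a supplement on the stable and unstable algebras, which includes the other two results highlighted in [3].

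## 2. The main argument

We recall the construction of $A$; see [6, 7]. Write $x\sim y$ if $d(\varphi^nx,\varphi^ny)\to0$ as $|n|\to\infty$. This *homoclinic relation* $H$ is an étale groupoid with unit space $X$. The algebra $A$ is the C\*-completion of $C_c(H)$, with operations
$$(ab)(x,y)=\sum_{z\sim x}a(x,z)b(z,y),\qquad a^*(x,y)=\overline{a(y,x)}.$$
It contains $C(X)$ unitally, as the functions supported on the diagonal. The maps $\varphi$ and $g$ induce commuting automorphisms
$$\alpha(a)(x,y)=a(\varphi x,\varphi y),\qquad \beta_g(a)(x,y)=a(g^{-1}x,g^{-1}y).$$

Let $V$ be the set of functions in $C_c(H)$ supported in an open bisection, that is, an open set on which both coordinate projections are injective. Open bisections cover $H$, so $V$ spans $C_c(H)$. For $v\in V$, the convolution formula gives
$$v^*v\in C(X),\qquad (v^*v)(y)=\sum_{x\sim y}|v(x,y)|^2, \tag{1}$$
and the sum has at most one nonzero term.

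**Proposition 2.** *Suppose that every homoclinic class contains a point moved by $g$. Then $\beta_g$ is not weakly inner for any tracial state $\tau$ on $A$.*

*Proof.* Let $M=\pi_\tau(A)''$, with its trace norm $\|m\|_2=\tau(m^*m)^{1/2}$. We suppress $\pi_\tau$ from the notation. Recall that $\|amb\|_2\le\|a\|\,\|m\|_2\,\|b\|$ and that $A$ is $\|\cdot\|_2$-dense in $M$.

*Step 1: central sequences.* Let $f\in C(X)$ and $v\in V$. The commutator $c_n=\alpha^n(f)v-v\alpha^n(f)$ lies in $V$, and
$$c_n(x,y)=\big(f(\varphi^nx)-f(\varphi^ny)\big)\,v(x,y)\longrightarrow0\qquad(x\sim y).$$
By (1), the functions $c_n^*c_n\in C(X)$ are uniformly bounded and tend to zero pointwise. On $C(X)$, the state $\tau$ is integration against a probability measure, so $\|c_n\|_2\to0$ by dominated convergence. Since the span of $V$ is $\|\cdot\|_2$-dense in $M$ and $\|\alpha^n(f)\|=\|f\|$, we obtain
$$\|\alpha^n(f)m-m\alpha^n(f)\|_2\longrightarrow0\qquad(m\in M).$$

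*Step 2: weak innerness.* Suppose that a unitary $u\in M$ implements $\beta_g$. Since $\alpha$ and $\beta_g$ commute, every function of the form $h=\beta_g(f)-f$ with $f\in C(X)$ satisfies
$$\|\alpha^n(h)\|_2=\|u\alpha^n(f)u^*-\alpha^n(f)\|_2=\|u\alpha^n(f)-\alpha^n(f)u\|_2\longrightarrow0. \tag{2}$$

*Step 3: compactness.* Given $y\in X$, choose $x\sim y$ with $gx\neq x$. Choose $f\in C(X)$ separating $x$ from $g^{-1}x$, so that $h=\beta_g(f)-f$ is nonzero at $x$. Choose $v\in V$ with $v(x,y)\neq0$. By (1), $(hv)^*(hv)$ is a nonnegative continuous function on $X$ that is positive at $y$.

By compactness, and after rescaling the $v$'s, there are finitely many such pairs $(h_i,v_i)$ with
$$1\le\sum_i(h_iv_i)^*(h_iv_i). \tag{3}$$
Applying the state $\tau\circ\alpha^n$ and using (2) gives
$$1\le\sum_i\|\alpha^n(h_i)\alpha^n(v_i)\|_2^2\le\sum_i\|v_i\|^2\,\|\alpha^n(h_i)\|_2^2\longrightarrow0,$$
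a contradiction. ∎

## 3. Density of homoclinic classes

To check the hypothesis of Proposition 2 we need one standard fact, which we prove from the axioms.

A Smale space [8, Chapter 7] is a compact metric space $X$ with a homeomorphism $\varphi$, constants $\epsilon_X>0$ and $0<\lambda<1$, and a continuous bracket $[x,y]\in X$ defined for $d(x,y)<\epsilon_X$. Wherever the terms are defined,
$$[x,x]=x,\qquad [x,[y,z]]=[x,z]=[[x,y],z],\qquad \varphi[x,y]=[\varphi x,\varphi y].$$
Moreover, $d(\varphi x,\varphi y)\le\lambda d(x,y)$ if $[x,y]=y$, and $d(\varphi^{-1}x,\varphi^{-1}y)\le\lambda d(x,y)$ if $[x,y]=x$.

Consequently, for each $\epsilon\in(0,\epsilon_X)$ there is $\delta\in(0,\epsilon)$ such that, if $d(x,y)<\delta$, the point $z=[x,y]$ satisfies
$$d(\varphi^nz,\varphi^nx)\le\lambda^n\epsilon,\qquad d(\varphi^{-n}z,\varphi^{-n}y)\le\lambda^n\epsilon\qquad(n\ge0). \tag{4}$$
The case $n=0$ is uniform continuity of the bracket near the diagonal. The rest follows by induction from $[x,z]=z=[z,y]$.

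The system is *mixing* if, for any nonempty open sets $W$ and $W'$, the set $\varphi^n(W)$ meets $W'$ for all large $n$. It is *irreducible* if this holds for some $n>0$.

**Lemma 3.** *In a mixing Smale space, every homoclinic class is dense.*

*Proof.* Fix $y,w\in X$, and take $\epsilon,\delta$ as in (4). Let $p$ be a subsequential limit of $(\varphi^ny)_{n\ge0}$. By mixing, there are $n\geq0$ and $x\in X$ such that $d(x,w)<\epsilon$ and both $\varphi^nx$ and $\varphi^ny$ lie in the open $\delta/2$-ball about $p$.

By (4), the point $\varphi^{-n}[\varphi^ny,\varphi^nx]$ is forward asymptotic to $y$. It lies within $\epsilon$ of $x$, hence within $2\epsilon$ of $w$. So the points forward asymptotic to $y$ are dense. Reversing time, so are the points backward asymptotic to $y$.

In the open $\delta/2$-ball about $w$, choose $s$ forward asymptotic to $y$ and $t$ backward asymptotic to $y$. By (4), $[s,t]\sim y$ and $d([s,t],w)<2\epsilon$. ∎

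*Proof of Theorem 1.* The set $W=\{x:gx\neq x\}$ is open and nonempty. In the mixing case it meets every homoclinic class by Lemma 3, and Proposition 2 applies. This proves the theorem of Deeley and Strung.

In the irreducible case, Smale's decomposition [8, Chapter 7] partitions $X$ into clopen sets $X_1,\dots,X_N$, cyclically permuted by $\varphi$, such that each $(X_i,\varphi^N)$ is a mixing Smale space. Being $\varphi$-invariant, $W$ meets every $X_i$. Points homoclinic for $\varphi^N$ are homoclinic for $\varphi$, so by Lemma 3 the set $W$ again meets every homoclinic class. ∎

**Remark.** Proposition 2 does not use the bracket. It holds for commuting automorphisms $\varphi$ and $g$ of any étale equivalence relation on a compact metric space, provided that equivalent points are forward asymptotic under $\varphi$.

## 4. Supplement: the stable and unstable algebras

Unlike the proof above, this section uses results from the structure theory of these algebras.

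Let a discrete group $G$ act on an irreducible Smale space. Let $B$ be the stable algebra associated with a nonempty finite set of periodic points invariant under $\varphi$ and $G$. Replacing $\varphi$ by $\varphi^{-1}$ gives the same results for the unstable algebra.

We use the following result of Putnam [6, Theorems 3.4 and 3.5]; see also [5, Proposition 4.1]. Convolution defines a unital $*$-homomorphism $\rho:A\to\mathcal M(B)$, and the maps $\rho_n=\rho\circ\alpha^n$ satisfy
$$\|\rho_n(a)b-b\rho_n(a)\|\longrightarrow0\qquad(a\in A,\ b\in B,\ n\to+\infty). \tag{5}$$
By the convolution formula, each $\rho_n$ is $G$-equivariant.

First, the argument of Section 2 extends to $B$. This statement is not in [3].

**Proposition 4.** *If $g$ acts nontrivially on $X$, the induced automorphism of $B$ is not weakly inner for any nonzero densely defined lower semicontinuous trace $\tau$.*

*Proof.* The Hilbert space $L^2(B,\tau)$ is an $\mathcal M(B)$-bimodule whose right action commutes with $\pi_\tau(B)''$. For two sequences of vectors, write $\approx$ if their difference tends to zero. We have
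$$\rho_n(a)\xi\approx\xi\rho_n(a)\qquad(a\in A,\ \xi\in L^2(B,\tau)).$$
For $\xi=bc$ with $b,c\in B$ square integrable, this follows from (5) and the Leibniz rule. Such vectors span a dense subspace.

Suppose that a unitary $u\in\pi_\tau(B)''$ implements the automorphism on $B$, and hence on $\mathcal M(B)$. Then
$$\rho_n(\beta_g(a))\xi=u\rho_n(a)u^*\xi\approx u\big((u^*\xi)\rho_n(a)\big)=\xi\rho_n(a)\approx\rho_n(a)\xi.$$
For the elements in (3), it follows that $\rho_n(h_i)\xi\to0$, and therefore
$$\rho_n(h_iv_i)\xi\approx\rho_n(h_i)\,\xi\,\rho_n(v_i)\longrightarrow0.$$
But (3) gives $\|\xi\|^2\le\sum_i\|\rho_n(h_iv_i)\xi\|^2$, a contradiction for $\xi\ne0$. ∎

The other two results highlighted in [3] follow from a single reindexing. The idea of pushing elements forward with $\rho_n$ is that of [3]. Working with multipliers removes the need for quasi-invariant, quasicentral approximate units.

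Write $C_\infty=\ell^\infty(\mathbb N,C)/c_0(\mathbb N,C)$. For separable $C$, Kirchberg's central sequence algebra is
$$F(C)=\big(\mathcal M(C)_\infty\cap C'\big)\big/\{x:xC=Cx=0\}.$$
This agrees with the usual definition using $C_\infty$, since $(m_n)$ and $(m_ne_n)$ have the same class for any approximate unit $(e_n)$; see [11, Section 1]. As $A$ is unital, $F(A)\subset A_\infty$.

**Lemma 5.** *Every separable $G$-invariant C\*-subalgebra $D\subset A_\infty$ containing the unit admits a unital equivariant $*$-homomorphism into $F(B)$.*

*Proof.* Choose representatives $(a^{(i)}_n)_n$ of a dense sequence in $D$, and a dense sequence $(b_j)$ in $B$. By (5), there are $k_n$ such that $\rho_{k_n}(a_n^{(i)})$ commutes with $b_j$ to within $1/n$ for all $i,j\le n$. The unital equivariant $*$-homomorphism
$$A_\infty\to\mathcal M(B)_\infty,\qquad(a_n)\mapsto(\rho_{k_n}(a_n)),$$
then maps $D$ into the commutant of $B$. Compose with the quotient map. ∎

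**Corollary 6** (Deeley–Strung [3]). *Let $G$ be countable.*

*(a) If $G$ is residually finite and its action on $A$ has Rokhlin dimension at most $d$, then so does its action on $B$. The same holds with commuting towers.*

*(b) If $G$ is amenable and $(X,\varphi)$ is mixing, then $B\rtimes G$ is $\mathcal Z$-stable.*

*Proof.* (a) By definition [13], an action on $C$ has Rokhlin dimension at most $d$ if, for every finite-index subgroup $K$, there are equivariant completely positive contractive order zero maps $\psi_0,\dots,\psi_d:C(G/K)\to F(C)$ with $\sum_l\psi_l(1)=1$. Commuting towers means that their ranges commute pairwise. Take such maps for $A$, apply Lemma 5 to the C\*-algebra generated by their ranges, and compose.

(b) The algebra $A$ is separable, simple, unital, nuclear and $\mathcal Z$-stable, with a unique tracial state; see [7, 2] and the references there. By Sato's theorem [9], in the form given in [12, Theorem C], every action of a countable amenable group on such an algebra is cocycle conjugate to its tensor product with the trivial action on $\mathcal Z$.

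By the main theorem of [11], an action on a separable algebra $C$ has this property exactly when there is a unital $*$-homomorphism $\mathcal Z\to F(C)^G$. Lemma 5 carries this condition from $A$ to $B$. Hence $B\rtimes G\cong(B\rtimes G)\otimes\mathcal Z$. ∎
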